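\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Periodic Finsler flows have Katok length spectra]
{Periodic Finsler geodesic flows on complex projective spaces have
Katok length spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Finsler metric on a homotopy $\CP^n$ whose geodesics are
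all closed, or more generally whose geodesic flow is part of a torus
action on the co-sphere bundle, has the length spectrum of one of Katok's
metrics.
\end{abstract}

\maketitle

\section{Introduction}

In 1973 Katok deformed the round sphere into a non-reversible Finsler
manifold with very few closed geodesics \cite{K}, and Ziller later studied
the construction on the other rank one symmetric spaces \cite{Z}. On
$\CP^n$ it goes as follows. Let $|\cdot|$ be the norm on $T^*\CP^n$ of the
Fubini--Study metric whose geodesics have length $1$. For
$\alpha\in\R^{n+1}$ let $K_\alpha$ be the Killing field with flow
$[z_j]\mapsto[e^{2\pi i\alpha_jt}z_j]$. If $|\alpha_i-\alpha_j|<w$ for all
$i,j$, then $w|p|+\langle p,K_\alpha\rangle$ is the dual norm of a Finsler
metric, a {\bf Katok metric}. Its {\bf length spectrum}, the set of lengths
of all closed geodesics, consists of the positive integer multiples of the
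$n(n+1)$ numbers $1/w_{ij}$, where
\begin{equation}\label{eq:katok}
w_{ij}=w+\alpha_i-\alpha_j,\qquad i\neq j .
\end{equation}
For rational parameters all geodesics are closed, but in general their
least periods differ.

Berger conjectured that for a Riemannian metric on a simply connected
manifold with all geodesics closed the least periods agree. For spheres
this was proved by Gromoll and Grove \cite{GG}, Radeschi and Wilking
\cite{RW} and Dittmer \cite{D}. Katok's examples show that without
reversibility the problem takes a different form: \emph{which lengths can
occur when all geodesics of a Finsler metric are closed?} We answer this
question for complex projective spaces.

It costs little to treat a larger class. Say that a Finsler metric on $M$,
with dual norm $H$, is of {\bf torus type} if there is a torus $G$ acting
on the punctured cotangent bundle $T^*M\smallsetminus M$ such that
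\begin{enumerate}
\item the action is symplectic and commutes with dilations, and
\item the flow $\phi_t$ of $H$ is the action of a one-parameter subgroup
$\exp t\xi$.
\end{enumerate}
All Katok metrics are of torus type. So is every metric whose geodesics
are all closed: the orbits of a Reeb flow are geodesics of a suitable
Riemannian metric, so they have a common period by Wadsley's theorem
\cite{Wa}.

\begin{theorema}\label{thm1}
Let $M$ be a closed manifold homotopy equivalent to $\CP^n$, $n\geq2$.
Every Finsler metric of torus type on $M$, in particular every Finsler
metric all of whose geodesics are closed, has the length spectrum of a
Katok metric on $\CP^n$.
\end{theorema}

The spectra also agree with multiplicities, in the sense of
Theorems~\ref{thm2} and~\ref{thm3} below.

On $S^2$ the problem is one about Seifert fibrations of a $3$-manifold;
see Frauenfelder, Lange and Suhr \cite{FLS}. In higher dimensions the
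closest results we know are the theorem of Radeschi and Wilking that the
energy of a simply connected Riemannian manifold with all geodesics closed
is equivariantly perfect \cite{RW}, and the theorem of Mazzucchelli and
Radeschi that periodic convex Reeb flows on spheres resemble those of
ellipsoids \cite{MR}. The periods of an ellipsoid are unconstrained,
whereas the $n(n+1)$ numbers \eqref{eq:katok} depend on only $n+1$
parameters. Rademacher's mean index identity \cite{Ra1} accounts for the
sum of these numbers. As far as we know, the linear relations among them
had not been established for any $n\ge2$.

Theorem~\ref{thm2} is modelled on a result of Lerman and Shirokova \cite{LS}. To study toric
integrable metrics on tori they pass from the flow to the torus action on
the co-sphere bundle, and show that topology forces every such action to
have the isotropy of the standard one. We do the same over $\CP^n$. Their
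torus has maximal dimension, so they can use the classification of contact
toric manifolds. Ours may be a circle, and we use the free loop space
instead. Several ingredients are borrowed. The index count for based
loops is that of Bott and Samelson \cite[Chapter 7]{Be}. The use of
$p$-fold iterates for large primes $p$ goes back to Hingston \cite{H} and
is central in \cite{RW}. The equivariant cohomology of the universal cover
of a loop space was viewed as a module over differential operators by
Givental \cite{G}; see also \cite{I}. What is new here is that a periodic
geodesic flow makes this module hypergeometric, and that the lengths can be
read off from the prime factors of its Wronskian.

We do not prove that the flow is conjugate to a Katok flow. The method
needs $\pi_2(M)=\Z$, so it says nothing about higher spheres or the other
projective spaces.

\subsection*{A note on notation}
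Throughout, $M$ is as in Theorem~\ref{thm1}, $x$ generates $H^2(M;\Z)$,
and $S^*M=\{H=1\}$. We write $S^1=\R/\Z$ and let $u$ generate
$H^2(BS^1;\Z)$. Characters of a torus $G$ are regarded as integral linear
forms on its Lie algebra $\fg$. The $p$-adic valuation is $v_p$. Finally
$R=\Z[q,q^{-1}]$ and $R'=R[(1-q)^{-1}]$.

\section{From torus actions to periodic flows}

Let $G$ and $\xi$ be as in the definition of torus type. The isotropy group
of a one-dimensional $G$-orbit in $S^*M$ is the kernel of a unique
character $\kappa$ with $\langle\kappa,\xi\rangle>0$. We call $\kappa$ the
{\bf weight} of the orbit. The orbit is a closed geodesic of least period
$1/\langle\kappa,\xi\rangle$. Only finitely many weights occur. For
$\kappa\in\fg^*$ let $\nu(\kappa)$ be the compactly supported Euler
characteristic of the space of one-dimensional orbits of weight $\kappa$.

\begin{theorema}\label{thm2}
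There are linear forms $w,\alpha_0,\dots,\alpha_n$ on $\fg$ such that the
forms $\kappa_{ij}=w+\alpha_i-\alpha_j$, $i\ne j$, have the following
properties.
\begin{enumerate}
\item For every $\kappa\in\fg^*$, $\nu(\kappa)$ is the number of pairs
$(i,j)$ with $\kappa_{ij}=\kappa$.
\item Every weight has a positive integer multiple among the $\kappa_{ij}$.
\end{enumerate}
\end{theorema}

To deduce Theorem~\ref{thm1}, replace $G$ by the closure of
$\{\exp t\xi\}$. Closed geodesics are then exactly the one-dimensional
orbits. By (1) each $\kappa_{ij}$ is a weight, so
$\langle\kappa_{ij},\xi\rangle$ is positive and its reciprocal is a length.
By (2) every length is a multiple of one of these reciprocals.

Theorem~\ref{thm2} in turn follows from a statement about circle actions.
Write $C_t\subset S^*M$ for the fixed point set of $\phi_t$.

\begin{theorema}\label{thm3}
Suppose that the geodesic flow of a Finsler metric on $M$ is periodic. Then
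there are positive numbers $w_{ij}$ of the form \eqref{eq:katok} such that,
for every $t>0$, the orbit space $C_t/S^1$ has no odd rational cohomology
and
\[
\dim H^*(C_t/S^1;\Q)=\#\{(i,j)\mid i\neq j,\ tw_{ij}\in\Z\}.
\]
\end{theorema}

\begin{proof}[Proof that Theorem~\ref{thm3} implies Theorem~\ref{thm2}]
Let $\Psi:T^*M\smallsetminus M\to\fg^*$ be the homogeneous moment map, so
that $H=\langle\Psi,\xi\rangle$. For $\xi'$ near $\xi$ the function
$\langle\Psi,\xi'\rangle$ is again the dual norm of a Finsler metric, with
geodesic flow $\exp t\xi'$. Take $\xi'$ rational and such that distinct
weights have distinct values on it. Theorem~\ref{thm3} gives numbers
$w'_{ij}$ for this periodic flow.

The torus $G$ acts on the corresponding spaces $C'_t/S^1$, and only its
fixed points contribute to the Euler characteristic. Hence for all $t>0$
\[
\sum_{\kappa\,:\ t\langle\kappa,\xi'\rangle\in\Z}\nu(\kappa)
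=\#\{(i,j)\mid tw'_{ij}\in\Z\}.
\]
The indicator functions of the sets $a^{-1}\Z_{>0}$, $a>0$, are linearly
independent. So we can choose weights $\kappa_{ij}$, listing each $\kappa$
exactly $\nu(\kappa)$ times, with
$\langle\kappa_{ij},\xi'\rangle=w'_{ij}$. Moreover, for each weight
$\kappa$ the number $1/\langle\kappa,\xi'\rangle$ is a length for the new
metric. Thus $\langle\kappa_{ij}-l\kappa,\xi'\rangle=0$ for some pair
$(i,j)$ and some integer $l\geq1$, which is bounded for $\xi'$ near $\xi$.

There are finitely many possibilities for the list $(\kappa_{ij})$ and for
the pairs and integers just chosen. Each possibility imposes linear
conditions on $\xi'$: the equations above, and the requirement that
$(\langle\kappa_{ij},\xi'\rangle)$ have the form \eqref{eq:katok}. Our
vectors $\xi'$ are dense near $\xi$, so they do not lie in finitely many
proper subspaces. Hence for one possibility the conditions hold on all of
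$\fg$, which is the assertion.
\end{proof}

It remains to prove Theorem~\ref{thm3}. From now on we scale the metric so
that $\phi_1$ is the identity on $S^*M$. The strategy is to compute the
equivariant cohomology of the space of loops shorter than an integer $k$,
where periodicity gives complete control. The fixed points of
$\Z_p\subset S^1$ in this space are the iterates of loops shorter than
$k/p$, and the ratios $k/p$ are dense.

\section{Circle actions on loop spaces}

Let $\Lambda$ be the space of $H^1$ loops in $M$ with its action of $S^1$,
and let $\Lambda^t$ be the set of loops of energy at most $t^2$. The
constant loops form a copy of $M$. Let $\Omega$ be a fibre of the
evaluation map $\ev:\Lambda\to M$. We call $t>0$ {\bf regular} if it is not
the length of a closed geodesic. The lengths form a discrete set of
rational numbers.

We use the Morse theory of the Finsler energy in its standard form, through
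finite-dimensional spaces of broken geodesics; see \cite{Ra2, BL}. On these
spaces the energy is $C^1$, and it is smooth near its nonconstant critical
points. In particular, for regular $t$ the space $\Lambda^t$ has the
homotopy type of a finite complex, equivariantly for any given finite
subgroup of $S^1$.

The critical set at level $t$ is $C_t$. It is a nondegenerate critical
manifold because $\phi_t$ has finite order. So if $t$ is the only length in
$[t_-,t_+]$ and $\cL$ is an equivariant local system on $\Lambda$, then
\begin{equation}\label{eq:MB}
H^*_{S^1}(\Lambda^{t_+},\Lambda^{t_-};\cL)\cong
\bigoplus_C H^{*-\ind C}_{S^1}(C;\cL\otimes o_C).
\end{equation}
Here $C$ runs over the components of $C_t$, and $o_C$ is the orientation
system of the negative bundle. The circle acts locally freely on $C$.
Therefore $\chi(\Lambda^t)=\chi(M)=n+1$, and the restriction map
$H^*_{S^1}(\Lambda^t;\cL)\to H^*_{S^1}(M;\cL)$ becomes an isomorphism after
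tensoring with $\Q$ and inverting $u$.

The next lemma is due to Wilking \cite{Wi} in the Riemannian case.

\begin{lemma}\label{lem:odd}
Every closed geodesic has odd index.
\end{lemma}

\begin{proof}
In a parallel orthonormal frame, the normal part of the index form is
$\int_0^t(|X'|^2-\langle KX,X\rangle)$ on $\R^{2n-1}$-valued functions with
$X(t)=AX(0)$, where $A\in SO(2n-1)$. For such a form Hill's formula
\cite{BT} gives
$(-1)^{\ind}=(-1)^{2n-1}\operatorname{sign}\det(\Pi-1)$, provided that the
Poincar\'e map $\Pi$ does not have the eigenvalue $1$.

Replace $K$ by $K-\delta$ with $\delta>0$ small. The index does not change.
The original map $\Pi$ has finite order. Hence the eigenvalues of the new
map $\Pi_\delta$ near $1$ are $1+\delta\lambda+o(\delta)$, where $\lambda$
runs over the eigenvalues of the Hamiltonian operator on $\ker(\Pi-1)$
defined, up to sign, by the definite form $\int|X|^2$. These $\lambda$ are
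imaginary and nonzero. So $\Pi_\delta$ has no positive real eigenvalue, and
$\det(\Pi_\delta-1)>0$.
\end{proof}

We next introduce the universal cover of $\Lambda$. Fix a Hermitian line
bundle with connection on $M$ whose Chern class is $x$. Holonomy is a map
$\Lambda\to U(1)$ inducing an isomorphism of fundamental groups, so
\[
\tL=\{(\gamma,\eta)\in\Lambda\times\R\mid
\text{the holonomy of $\gamma$ is }e^{2\pi i\eta}\}
\]
is the universal cover. The sections $\sigma$ along $\gamma$ with
$\nabla\sigma=-2\pi i\eta\sigma$ form an $S^1$-equivariant line bundle on
$\tL$. Let $\theta\in H^2_{S^1}(\tL;\Z)$ be its Chern class.
Non-equivariantly $\theta$ is $\ev^*x$. With a suitable sign for $u$, the
deck transformation $\eta\mapsto\eta+1$ pulls $\theta$ back to $\theta+u$,
and $\theta=x+\mu u$ on the sheet $M\times\{\mu\}$, $\mu\in\Z$.

Regard $R$ as the group ring of the deck group. Every $R$-module is then an
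equivariant local system on $\Lambda$. A cochain with coefficients in $R$
is an integral cochain on the cover which is supported on finitely many
lifts of each simplex. So cup product with $\theta$ acts on equivariant
cohomology with coefficients in $R$, and $\theta q=q(\theta+u)$. The action
extends to coefficients in $R'$ by the Leibniz rule. For the constant loops
we get
\[
V:=H^*_{S^1}(M;R')=R'[x,u]/(x^{n+1}),\qquad \theta=x+uq\,\frac{d}{dq}.
\]

The circle bundle of $x$ is a homotopy sphere. Hence
$\Omega\simeq S^1\times\tO$ with $\tO\simeq\Omega S^{2n+1}$, and
$H^*(\tO;\Z)$ is a divided power algebra on a class of degree $2n$. It
follows that
\begin{equation}\label{eq:Omega}
H^{j+1}(\Omega;R)=
\begin{cases}R/(1-q)=\Z& j=0,2n,4n,\dots,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
In particular $\Omega$ and $\Lambda$ have no cohomology, ordinary or
equivariant, with coefficients in $R'$.

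\begin{lemma}\label{lem:poly}
There is an integer $d\neq0$ with the following property. Suppose that
$z\in H^{2nj}_{S^1}(\tL;\Z)$ restricts to $\lambda$ times a generator of
$H^{2nj}(\tO;\Z)$. Then there is $\rho\in\Q[s]$ of degree at most $(n+1)j$
such that, on setting $u=1$,
\[
z|_{M\times\{\mu\}}=\rho(x+\mu)\quad\text{for all }\mu\in\Z .
\]
The coefficient of $s^{(n+1)j}$ in $\rho$ is $\pm\lambda/(d^j\,j!)$.
\end{lemma}

\begin{proof}
The spectral sequences of $\tL\to M$ and of the Borel construction are
concentrated in even degrees, so they degenerate. Choose
$y\in H^{2n}_{S^1}(\tL;\Z)$ restricting to a generator on $\tO$. Then
$\theta$, $u$ and $y$ generate the ring rationally. Since $x^{n+1}=0$, we
have $\theta^{n+1}=u\,(d\,y+h(\theta,u))$ with $d\in\Z$ and $h$ a form of
degree $n$. If $d$ were zero, restriction to points of the sheets would
give $\mu^{n+1}=h(\mu,1)$ for all $\mu$, which is impossible.

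Now write $z$ as $\pm\lambda y^j/j!$ plus monomials containing lower powers
of $y$, and substitute $y=(\theta^{n+1}-h(\theta,1))/d$. A monomial
containing $y^{j'}$ acquires degree at most $nj+j'$ in $\theta$.
\end{proof}

Fix $\epsilon\in(0,1)$ such that there is no nonconstant geodesic loop of
length at most $\epsilon$.

\begin{proposition}\label{prop:based}
There is an integer $w\geq1$ with the following property. Let $k\geq1$ be
an integer, $m=kw$ and $Y=\Lambda^{k-\epsilon}$. Then $\ev:Y\to M$ is fibre
homotopy equivalent to a fibre bundle, and
\[
H^{j+1}(\Omega,\Omega\cap Y;R)=
\begin{cases}R& j=2n(m-1),\\
R/(1-q)& j=2nm,\ 2n(m+1),\dots,\\ 0&\text{otherwise.}\end{cases}
\]
For $j\geq2nm$ this group maps isomorphically onto $H^{j+1}(\Omega;R)$.
\end{proposition}

\begin{proof}
By periodicity, a geodesic loop of length $\ell\neq k$ produces one of
length $|\ell-k|$. Hence no geodesic loop has length in $[k-\epsilon,k)$,
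and the level $k-\epsilon$ is regular on every fibre of $\ev$. The first
claim follows from Ehresmann's theorem, applied in the space of broken
geodesics after a $C^1$-small smoothing of the energy.

Along every geodesic, time $1$ is conjugate to time $0$ with the maximal
multiplicity $2n-1$. So the number $\Delta$ of conjugate times in $(0,1]$,
counted with multiplicity, is the same for all geodesics. It is even.
Indeed, in an oriented parallel frame the determinant of the normal Jacobi
fields vanishing at $0$ has the same sign just after $0$ and just after
$1$, and it vanishes at each conjugate time to the order of the
multiplicity.

The geodesic loops of length $k$ form a nondegenerate critical sphere
$S^{2n-1}$ in $\Omega$, of odd index $I=k\Delta-(2n-1)$. For shorter
geodesic loops, index plus nullity is at most $I$. Longer ones have index
at least $I+2n-1$. Thus, up to homotopy, $\Omega\cap Y$ is a complex of
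dimension at most $I$, and $\Omega$ is obtained from it by attaching one
$I$-cell and cells of dimension at least $I+2n-1\geq I+3$.

So the relative cohomology is $R$ in degree $I$ and vanishes in all other
degrees below $I+2n-1$. It maps onto $H^*(\Omega;R)$ in degrees above $I$,
and isomorphically in degrees above $I+1$. By \eqref{eq:Omega}, none of
$I+1,\dots,I+2n-2$ is congruent to $1$ modulo $2n$. As $I$ is odd,
$I\equiv1\pmod{2n}$. Taking $k=1$ gives $\Delta=2nw$ for an integer
$w\geq1$. Then $I=2n(m-1)+1$, and the rest follows from \eqref{eq:Omega}.
\end{proof}

The spectral sequence of $(\Lambda,Y)\to M$ now shows that
\begin{equation}\label{eq:Y}
H^*(Y;R')\cong H^{*+1}(\Lambda,Y;R')\cong H^{*-2n(m-1)}(M)\otimes R'
\end{equation}
as modules over $R'[x]$. In particular $H^*(Y;R')$ is free over $R'$, so it
commutes with specialization of $q$.

Let $\omega=e^{2\pi i/3}$ and $\cO=\Z[\omega,1/3]$. Since $1-\omega$ is a
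unit in $\cO$, the assignment $q\mapsto\omega$ makes this principal ideal
domain an $R'$-algebra, and hence a local system.

\begin{proposition}\label{prop:N}
For regular $t$ the group $H^*(\Lambda^t;\cO)$ is free of rank $n+1$ and
concentrated in even degrees. Thus $E_t=H^*_{S^1}(\Lambda^t;\cO)$ is free
over $\cO[u]$. The restriction map $E_t\to H^*_{S^1}(M;\cO)$ has
determinant $\gamma_t\,u^{N(t)}$, where $0\neq\gamma_t\in\cO$ and
\[
N(t)=\sum_{0<s<t}\dim H^*(C_s/S^1;\Q).
\]
The spaces $C_s/S^1$ have no odd rational cohomology.
\end{proposition}

\begin{proof}
Let $\mathbb F$ be a residue field of $\cO$, of characteristic $p\neq3$.
Consider the two local systems over $\mathbb F$ given by
$q\mapsto\omega^{\pm1}$. The $p$-fold iteration map identifies $\Lambda^s$
with the fixed point set of $\Z_p$ in $\Lambda^{ps}$. It multiplies
$\pi_1(\Lambda)=\Z$ by $p$, so it permutes the two systems. By the Smith
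inequality, the larger of the two dimensions $\dim H^*(\Lambda^s;\mathbb F)$
does not decrease when $s$ is replaced by $ps$.

For large $j$ there is an integer $k$ such that $s=(k-\epsilon)/p^j$ lies
in the same interval of regular values as $t$. By \eqref{eq:Y} we get
$\dim H^*(\Lambda^t;\mathbb F)\leq n+1$. Since $\chi(\Lambda^t)=n+1$,
equality holds and there is no odd cohomology. This is true for every
$\mathbb F$, which proves the first claim.

The restriction of $E_t$ to $M$ is injective, since $E_t$ is free and the
map is an isomorphism after tensoring with $\Q[u^{\pm1}]$. Its determinant
is homogeneous, so it has the form $\gamma_tu^{N(t)}$, where $N(t)$ is the
rank of the cokernel over $\cO$. The maps $E_{t_+}\to E_{t_-}$ are then
injective too. So for $\cL=\cO$ the group \eqref{eq:MB} is
$E_{t_-}/E_{t_+}$ shifted up by one, and it lies in odd degrees.

Let $C$ be a component of $C_s$, with $s=l/j$. The $j$-th power of the
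holonomy map $C\to U(1)$ is the restriction of a map defined on all of
$S^*M$, namely the holonomy along geodesics of length $l$. Now $S^*M$ is
simply connected and $H^1(C;\Z)$ is torsion free. Therefore the system
$\cO$ is trivial on $C$. If $o_C$ were nontrivial, then
$H^1_{S^1}(C;\cO\otimes o_C)$ would contain nonzero $2$-torsion. By
Lemma~\ref{lem:odd} this would give a class of even degree in
\eqref{eq:MB}. So $o_C$ is trivial. It follows that
$H^*_{S^1}(C;\Q)=H^*(C/S^1;\Q)$ is even, and that its dimension is the
contribution of $C$ to the rank of the cokernel.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}

Fix $k$, and let $m=kw$ and $Y=\Lambda^{k-\epsilon}$ as above. When
computing with homogeneous elements of $V$ we set $u=1$. For integers
$a_0,\dots,a_n\geq0\geq b_0,\dots,b_n$ put
\[
\rho_{a,b}(s)=\prod_{i=0}^n\ \prod_{b_i\leq l<a_i}(s-l),\qquad
e_{a,b}=\rho_{a,b}(\theta)\,\frac1{1-q}
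=\sum_{\mu\geq0}\rho_{a,b}(x+\mu)\,q^\mu .
\]
These do not depend on the order of the $a_i$ or of the $b_i$. Let
$f(s)=\prod_i(s-a_i)$ and $g(s)=\prod_i(s+1-b_i)$. Then
$f(s)\rho_{a,b}(s)=g(s-1)\rho_{a,b}(s-1)$, and this polynomial is divisible
by $s^{n+1}$. Hence $e_{a,b}$ satisfies the hypergeometric equation
\begin{equation}\label{eq:hyp}
\bigl(f(\theta)-q\,g(\theta)\bigr)\,e_{a,b}=0 .
\end{equation}
The main step is to show that the cohomology of $Y$ is generated by such a
function.

\begin{proposition}\label{prop:hyp}
The $R'[u]$-module $H^*_{S^1}(Y;R')$ has a basis
$e,\theta e,\dots,\theta^ne$ with $\deg e=2n(m-1)$ and
$e|_M=c\,e_{a,b}$. Here $a_i\geq0\geq b_j$ are integers with
\[
\sum_i(a_i-b_i)=(n+1)(m-1),
\]
and $c$ is a rational number with $v_p(c)=-v_p((m-1)!)$ for all primes
$p>n+1$.
\end{proposition}

\begin{proof}
\emph{Step 1: two relations.} Put $P^j=H^{j+1}_{S^1}(\Lambda,Y;R)$. By
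Proposition~\ref{prop:based}, the spectral sequences of $(\Lambda,Y)\to M$
and of the Borel construction degenerate for reasons of parity. Choose
$e\in P^{2n(m-1)}$ and $e'\in P^{2nm}$ that restrict to generators on the
fibre. Then $P^{2nm}$ is spanned over $R$ by $e'$ and the classes
$u^{n-i}\theta^ie$, and the latter span the kernel of restriction to the
fibre. This kernel contains $(1-q)e'$. Also $\theta^{n+1}e\in uP^{2nm}$,
because $x^{n+1}=0$. So there are $h_i,r_i,r\in R$ with
\begin{equation}\label{eq:rel}
(1-q)e'=\sum_{i=0}^n h_i\,u^{n-i}\theta^ie,\qquad
\theta^{n+1}e=\sum_{i=0}^n r_i\,u^{n+1-i}\theta^ie+r\,u\,e' .
\end{equation}
The coboundary map identifies $H^*_{S^1}(Y;R')$ with $P\otimes_RR'$ and
commutes with $\theta$. By \eqref{eq:Y}, the classes $e,\dots,\theta^ne$
form a basis of this module. We use the same letters $e,e'$ for the
restrictions to $M$, which lie in $V$.

\emph{Step 2: the pole at $q=1$.} Expand $e=\sum_\mu e_\mu q^\mu$ at $q=0$,
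with $e_\mu\in\Z[x]/(x^{n+1})$. Then $e_\mu=0$ for $\mu\ll0$. We claim that
$e_\mu=\rho(x+\mu)$ for $\mu\gg0$, for a polynomial $\rho$ of degree
$(n+1)(m-1)$.

Represent an element of $P$ by an $R$-valued cocycle on the Borel
construction of $\Lambda$ which vanishes over $Y$. It is the coboundary of
an $R'$-valued cochain $\beta$, and $\beta|_Y$ represents the corresponding
class in $H^*_{S^1}(Y;R')$. Consider the $R$-linear map
$R'\to\prod_{\mu\in\Z}\Z q^\mu$ which sends a function to its expansion at
$0$ minus its expansion at $\infty$. This map kills $R$, so it turns
$\beta$ into a cocycle with values in the product. Such a cocycle defines a
class $z\in H^*_{S^1}(\tL;\Z)$. For $\mu\gg0$ the restriction of $z$ to
$M\times\{\mu\}$ is the $\mu$-th coefficient of $\beta|_M$ at $q=0$.

On $\Omega\simeq S^1\times\tO$ the same recipe gives an isomorphism
$H^{2nj+1}(\Omega;R)\to H^{2nj}(\tO;\Z)$, because $1/(1-q)$ goes to the
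constant sequence $1$. Now apply Lemma~\ref{lem:poly} to the classes $z$
obtained from $e$ and $e'$. It gives polynomials $\rho$ and $\rho'$ of
degrees at most $(n+1)(m-1)$ and $(n+1)m$, whose coefficients in these
degrees are
\[
c=\frac{\lambda}{d^{m-1}(m-1)!}\quad(\lambda\in\Z),\qquad
c'=\frac{\pm1}{d^m\,m!}.
\]
For $c'$ we used the last assertion of Proposition~\ref{prop:based}.

In the first relation \eqref{eq:rel} put $x=0$ and take the coefficient of
$q^\mu$ for $\mu\gg0$. Both sides are polynomials in $\mu$. Comparing the
coefficients of $\mu^{(n+1)m-1}$ gives $(n+1)m\,c'=h_n(1)\,c$, that is,
$h_n(1)\,\lambda\,d=\pm(n+1)$. So $\lambda$ and $d$ divide $n+1$. This
proves the claim, and also the formula for $v_p(c)$.

\emph{Step 3: the differential equation.} Eliminating $e'$ from
\eqref{eq:rel} gives
\[
\theta^{n+1}e=\sum_{i=0}^n\frac{\psi_i(q)}{1-q}\,\theta^ie,\qquad
\psi_i\in R .
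\]
The $n+1$ coefficients of $\exp(x\log q)\,e$ with respect to
$1,x,\dots,x^n$ solve the corresponding scalar equation, with $q\,d/dq$ in
place of $\theta$. They are linearly independent, because
$e,\dots,\theta^ne$ remain independent after restriction to $M$. They have
moderate growth at $0$ and $\infty$. By Fuchs' criterion the functions
$\psi_i/(1-q)$ are holomorphic at $0$ and $\infty$, so each $\psi_i$ is a
polynomial of degree at most one. Thus $(f(\theta)-qg(\theta))e=0$ for some
monic polynomials $f,g$ of degree $n+1$. Equivalently,
\begin{equation}\label{eq:rec}
f(x+\mu)\,e_\mu=g(x+\mu-1)\,e_{\mu-1}\quad\text{in }\Q[x]/(x^{n+1}).
\end{equation}
Define complex numbers $a_i,b_i$ by $f(s)=\prod(s-a_i)$ and
$g(s-1)=\prod(s-b_i)$.

\emph{Step 4: the exponents.} For $\mu'<\mu$ the recursion gives
\begin{equation}\label{eq:prod}
e_\mu\prod_{\mu'<l\leq\mu}f(x+l)=e_{\mu'}\prod_{\mu'<l\leq\mu}g(x+l-1).
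\end{equation}
Take $\mu\gg0$, so that $e_\mu=\rho(x+\mu)$ is invertible. Choosing
$\mu'\ll0$ we see that $x^{n+1}$ divides the product on the left. So all
$a_i$ are integers. From \eqref{eq:rec} for large $\mu$ we also get
\begin{equation}\label{eq:diff}
f(s)\rho(s)=g(s-1)\rho(s-1).
\end{equation}
Counting roots in each coset of $\Z$ shows that the $b_i$ are integers too.
Comparing the sums of the roots gives $\sum(a_i-b_i)=\deg\rho$.

After multiplying $e$ by a power of $q$ we may assume that $\min a_i=0$.
Let $A\geq1$ be the multiplicity of this root. By \eqref{eq:rec},
$e_\mu=0$ for $\mu<0$, and $x^{n+1-A}$ divides $e_0$. Now take $\mu'=0$ and
$\mu\gg0$ in \eqref{eq:prod}. The left side has order exactly
$n+1-A\leq n$ in $x$. The right side has order at least
$n+1-A+\#\{j\mid b_j>0\}$. Hence all $b_j\leq0$.

Both $\rho$ and $\rho_{a,b}$ satisfy \eqref{eq:diff}, so
$\rho=c\,\rho_{a,b}$. Finally $g(x+\mu-1)$ is invertible for $\mu>0$. By
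descending induction in \eqref{eq:rec}, $e_\mu=\rho(x+\mu)$ for all
$\mu\geq0$. Thus $e=c\,e_{a,b}$.
\end{proof}

We need two arithmetic consequences.

\begin{proposition}\label{prop:det}
Up to a unit of $R'$, the determinant of $H^*_{S^1}(Y;R')\to V$ is
\[
c^{\,n+1}\,u^{(n+1)n(m-1)}\prod_{i,j=0}^n(a_i-b_j)!\,.
\]
\end{proposition}

\begin{proof}
The power of $u$ is dictated by degrees. Let $W(a,b)$ be the determinant of
$e_{a,b},\dots,\theta^ne_{a,b}$ in the basis $1,x,\dots,x^n$. Then
$W(0,0)=(1-q)^{-n-1}$ is a unit.

Raising $a_i$ by one replaces $e_{a,b}$ by $(\theta-a_i)e_{a,b}$. By
\eqref{eq:hyp}, this multiplies $W$ by the determinant of multiplication by
$s-a_i$ on $R'[s]/(f-qg)$. That determinant is
$\pm(f-qg)(a_i)/(1-q)$, a unit times $\prod_j(a_i+1-b_j)$. Lowering $b_j$
by one replaces $e_{a,b}$ by $(\theta+1-b_j)e_{a,b}$, and multiplies $W$ by
a unit times $f(b_j-1)=\pm\prod_i(a_i+1-b_j)$. So whenever a difference
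$a_i-b_j$ grows by one, $W$ is multiplied by its new value.
\end{proof}

\begin{proposition}\label{prop:match}
If $m-1$ is a prime greater than $n+1$, then the $b_i$ can be numbered so
that $m-1$ divides $a_i-b_i$ for every $i$.
\end{proposition}

\begin{proof}
Let $p=m-1$. The coefficients $c\,\rho_{a,b}(x+\mu)$, $\mu\geq0$, of $e$
lie in $\Z[x]/(x^{n+1})$, and $v_p(c)=-1$. So every residue class modulo
$p$ is a root of $\rho_{a,b}$ of multiplicity at least $n+1$. The degree of
$\rho_{a,b}$ is $(n+1)p$, whence
$\rho_{a,b}\equiv(s^p-s)^{n+1}\pmod p$. This polynomial is invariant under
$s\mapsto s-1$. So \eqref{eq:diff} gives
$\prod(s-a_i)\equiv\prod(s-b_i)\pmod p$.
\end{proof}

Now let $k$ tend to infinity through values for which $kw-1$ is prime, as
Dirichlet's theorem allows. Number the $b_i$ as in
Proposition~\ref{prop:match}. The $a_i$ and $b_j$ are bounded in absolute
value by $(n+1)kw$. Passing to a subsequence we may assume that
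$a_i/k\to\alpha_i$ and $b_j/k\to\beta_j$. The numbers
$d_{ij}=\alpha_i-\beta_j$ satisfy
\begin{equation}\label{eq:d}
d_{ij}\geq0,\qquad d_{ii}\in w\Z,\qquad \sum_id_{ii}=(n+1)w,\qquad
\sum_{i,j}d_{ij}=(n+1)^2w .
\end{equation}

\begin{proposition}\label{prop:count}
Suppose that $t$ is regular, and that neither $tw$ nor any nonzero
$td_{ij}$ is an integer. Then
\[
N(t)=\sum_{i,j=0}^n\lfloor td_{ij}\rfloor-(n+1)\lfloor tw\rfloor .
\]
\end{proposition}

\begin{proof}
By the prime number theorem for progressions we can choose primes
$p=p(k)\equiv1\pmod3$ with $k/p\to t$. Take $k$ so large that $p>n+1$, that
$p$ is prime to $\gamma_t$, and that $(k-\epsilon)/p$ lies in the same
interval of regular values as $t$. We use coefficients in the localization
of $\cO$ at a prime over $p$.

The group $\Z_p$ acts freely off its fixed point set $Y'\subset Y$, so
$H^*_{\Z_p}(Y,Y')$ vanishes in large degrees. The circle bundle
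$B\Z_p\to BS^1$ has Euler class $pu$. By the Gysin sequence, multiplication
by $pu$ on $H^*_{S^1}(Y,Y')$ is onto in large degrees. By Nakayama's lemma
this group vanishes in large degrees. Thus $H^*_{S^1}(Y)$ and
$H^*_{S^1}(Y')$ agree in large degrees, compatibly with restriction to $M$.

Iteration identifies $Y'$ with $\Lambda^{(k-\epsilon)/p}$, on which the
circle now acts through its $p$-fold cover. The local system is preserved
because $\omega^p=\omega$. Since $H^*(\Lambda^t;\cO)$ is free and even, the
Leray--Hirsch theorem shows that $H^*_{S^1}(Y')$ is obtained from $E_t$ by
the base change $u\mapsto pu$. Its restriction to $M$ therefore has
determinant $\gamma_t(pu)^{N(t)}$.

In a large even degree, restriction to $M$ is a map between free modules of
rank $n+1$. We have computed its determinant in two ways, the other being
Proposition~\ref{prop:det} at $q=\omega$. Taking valuations,
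\[
N(t)=\sum_{i,j}v_p\bigl((a_i-b_j)!\bigr)-(n+1)\,v_p\bigl((m-1)!\bigr).
\]
For large $k$ all the arguments of the factorials are less than $p^2$, and
$v_p(l!)=\lfloor l/p\rfloor$ for $l<p^2$. Finally
$(a_i-b_j)/p\to td_{ij}$ and $(m-1)/p\to tw$.
\end{proof}

It remains to identify the numbers $d_{ij}$. Let $t<1$ be close to $1$.
There are no lengths in $[1-\epsilon,1)$, so Proposition~\ref{prop:det}
with $k=1$ gives $N(t)=(n+1)n(w-1)$. By Proposition~\ref{prop:count} and
\eqref{eq:d},
\[
\sum_{i,j}\lfloor td_{ij}\rfloor=(n+1)^2(w-1)=\sum_{i,j}(d_{ij}-1).
\]
For $t$ close to $1$ we have $\lfloor td_{ij}\rfloor\geq d_{ij}-1$, with
equality only if $d_{ij}$ is a positive integer. So all $d_{ij}$ are
positive integers. In particular the $d_{ii}$ are positive multiples of $w$
with sum $(n+1)w$, and hence all of them equal $w$. That is,
$\beta_j=\alpha_j-w$ and
\[
d_{ij}=w+\alpha_i-\alpha_j=w_{ij}>0 .
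\]
The diagonal terms in Proposition~\ref{prop:count} now cancel, leaving
$N(t)=\sum_{i\neq j}\lfloor tw_{ij}\rfloor$ for $t$ outside a discrete set.
By Proposition~\ref{prop:N}, the jump of $N$ at $t$ is
$\dim H^*(C_t/S^1;\Q)$, and this cohomology is even. The jump of the right
side is the number of pairs $i\neq j$ with $tw_{ij}\in\Z$.

Theorem~\ref{thm3} is proved, and with it Theorems~\ref{thm2}
and~\ref{thm1}.

\begin{thebibliography}{FLS}

\bibitem[BL]{BL} V. Bangert and Y. Long, \emph{The existence of two closed
geodesics on every Finsler 2-sphere}, Math. Ann. \textbf{346} (2010).

\bibitem[Be]{Be} A. Besse, \emph{Manifolds all of whose geodesics are
closed}, Springer, 1978.

\bibitem[BT]{BT} S. Bolotin and D. Treschev, \emph{Hill's formula}, Russian
Math. Surveys \textbf{65} (2010).

\bibitem[D]{D} J. Dittmer, \emph{The Berger conjecture for three
dimensional manifolds}, arXiv:2610.41006.

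\bibitem[FLS]{FLS} U. Frauenfelder, C. Lange and S. Suhr, \emph{A
Hamiltonian version of a result of Gromoll and Grove}, Ann. Inst. Fourier
\textbf{69} (2019).

\bibitem[G]{G} A. Givental, \emph{Homological geometry I. Projective
hypersurfaces}, Selecta Math. \textbf{1} (1995).

\bibitem[GG]{GG} D. Gromoll and K. Grove, \emph{On metrics on $S^2$ all of
whose geodesics are closed}, Invent. Math. \textbf{65} (1981).

\bibitem[H]{H} N. Hingston, \emph{Equivariant Morse theory and closed
geodesics}, J. Differential Geom. \textbf{19} (1984).

\bibitem[I]{I} H. Iritani, \emph{Quantum D-modules and equivariant Floer
theory for free loop spaces}, arXiv:math/0410487.

\bibitem[K]{K} A. Katok, \emph{Ergodic perturbations of degenerate
integrable Hamiltonian systems}, Izv. Akad. Nauk SSSR Ser. Mat.
\textbf{37} (1973).

\bibitem[LS]{LS} E. Lerman and N. Shirokova, \emph{Toric integrable metrics
on tori are flat}, arXiv preprint, November 2000.

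\bibitem[MR]{MR} M. Mazzucchelli and M. Radeschi, \emph{On the structure of
Besse convex contact spheres}, Trans. Amer. Math. Soc. \textbf{376} (2023).

\bibitem[Ra1]{Ra1} H.-B. Rademacher, \emph{On the average indices of closed
geodesics}, J. Differential Geom. \textbf{29} (1989).

\bibitem[Ra2]{Ra2} H.-B. Rademacher, \emph{Morse-Theorie und geschlossene
Geod\"atische}, Bonner Math. Schriften \textbf{229}, 1992.

\bibitem[RW]{RW} M. Radeschi and B. Wilking, \emph{On the Berger conjecture
for manifolds all of whose geodesics are closed}, Invent. Math.
\textbf{210} (2017), 911--962.

\bibitem[Wa]{Wa} A. Wadsley, \emph{Geodesic foliations by circles}, J.
Differential Geom. \textbf{10} (1975).

\bibitem[Wi]{Wi} B. Wilking, \emph{Index parity of closed geodesics and
rigidity of Hopf fibrations}, Invent. Math. \textbf{144} (2001), 281--295.

\bibitem[Z]{Z} W. Ziller, \emph{Geometry of the Katok examples}, Ergodic
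Theory Dynam. Systems \textbf{3} (1983).

\end{thebibliography}

\end{document}
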